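\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rek}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\ud}{\overline{\mathrm{d}}}

\title{On the Distribution of Strongly Pseudoperfect Numbers}
\author{Claude}
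\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A natural number $n$ is strongly pseudoperfect if $2n$ is the sum of a set of divisors of $n$ that is closed under $d\mapsto n/d$. Every perfect number has this property. McCormack and Zelinsky predicted that these numbers have density zero, and that they obey no congruence restrictions other than $n\not\equiv2\pmod 3$ and $n\not\equiv3\pmod 4$. We confirm both predictions. We show that the number of strongly pseudoperfect numbers up to $x$ is asymptotic to $cx/\log x$ with $c>0$, and that every residue class not excluded by the two restrictions contains a positive proportion of them.
\end{abstract}

\section{Introduction}

Write $\sigma(n)$ for the sum of the positive divisors of $n$, so that the \emph{perfect} numbers are the solutions of $\sigma(n)=2n$. Since so few of them are known, it is natural to relax the definition by allowing some divisors to be left out. Sierpi\'nski \cite{Si2} called $n$ \emph{pseudoperfect} if it is a sum of distinct proper divisors. This admits a set of positive density (see \cite{BeEr}). A thinner class, introduced by Pollack and Shevelev \cite{PoSh}, is obtained by bounding the number of omitted divisors.

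One may instead keep the symmetry of the set of divisors. Call a set $S$ of divisors of $n$ \emph{symmetric} if $n/d\in S$ whenever $d\in S$. The number $n$ is \emph{strongly pseudoperfect} if some symmetric set of its divisors has sum $2n$. The definition was suggested by Eldar (OEIS A334405), and the name is due to McCormack and Zelinsky \cite{McZe}. The sequence begins
\[
6,\ 28,\ 36,\ 60,\ 84,\ 90,\ 120,\ 156,\ 210,\ 216,\ 240,\ \ldots.
\]

McCormack and Zelinsky showed that no term is congruent to $2$ modulo $3$ or to $3$ modulo $4$, and that $pm$ is not a term when $p>\sigma(m)$ is prime. They predicted that the sequence has density zero and that there are no further congruence restrictions. Wang and Zelinsky \cite{WaZe} gave several infinite families, including odd ones, and listed the density problem as open \cite[Question 22]{WaZe}. We are not aware of any earlier nontrivial upper bound for the counting function.

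Our first result is an asymptotic formula.

\begin{thm}\label{main}
Let $\cS$ be the set of strongly pseudoperfect numbers. There is a constant $c>0$ such that, as $x\to\infty$,
\begin{equation}
\#\{n\le x: n\in\cS\}\ \sim\ c\,\frac{x}{\log x}.
\end{equation}
\end{thm}

The proof shows that, apart from a small proportion of exceptions, membership in $\cS$ is decided by three things: the gaps between the divisors of $n$, the class of $n$ modulo $12$, and an inequality involving only the small prime factors of $n$. This is described in Section~\ref{outline}. We obtain $c$ as a limit, with no closed form and no error term. The same description shows that the two known congruence restrictions are the only ones.

\begin{thm}\label{ap}
For every residue class $r \bmod q$ there is a constant $c(q,r)\ge0$ such that, as $x\to\infty$,
\begin{equation}
\#\{n\le x: n\in\cS,\ n\equiv r \pmod q\}\ =\ (c(q,r)+o(1))\,\frac{x}{\log x}.
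\end{equation}
We have $c(q,r)>0$ unless the class is contained in $2\bmod 3$ or in $3\bmod 4$, in which case it does not meet $\cS$.
\end{thm}

Our last result identifies a large and familiar source of examples. A number $n$ is \emph{practical} if every positive integer up to $n$ is a sum of distinct divisors of $n$. Weingartner \cite{We1,We2} proved that the number of practical numbers up to $x$ is asymptotic to $c_P\,x/\log x$, where $c_P=1.33607\ldots$.

\begin{thm}\label{practical}
All but $o(x/\log x)$ of the practical numbers $n\le x$ with $n\not\equiv2\pmod 3$ are strongly pseudoperfect. Moreover, $c\ge\frac23c_P>0.89$.
\end{thm}

\subsection{Outline}

Section~\ref{prep} contains the results we quote and some preliminary lemmas. In Section~\ref{outline} we state three propositions and explain how they fit together. They are proved in Sections~\ref{sec:dense}, \ref{sec:spare} and~\ref{sec:crit}. The theorems are deduced in Section~\ref{sec:thms}.

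\subsection{Notations}

\begin{itemize}
\item The letters $p$ and $\ell$ denote primes. The largest and smallest prime factors of $n$ are $P^+(n)$ and $P^-(n)$, with $P^+(1)=1$ and $P^-(1)=\infty$.
\item We put $h(n):=\sigma(n)/n=\sum_{d\mid n}1/d$.
\item We write $n_y$ for the largest divisor of $n$ whose prime factors are all at most $y$, and $n_{<p}$ for the largest divisor whose prime factors are all less than $p$.
\item For $t\ge2$, the number $n$ is \emph{$t$-dense} if $p\le t\,n_{<p}$ for every $p\mid n$. We denote by $B(x,t,y)$ the number of $t$-dense $n\le x$ with $P^-(n)>y$.
\item The sum of the elements of a finite set $X$ is $\Sigma(X)$, and $\|\theta\|$ is the distance from $\theta$ to the nearest integer.
\item For a set $\cX$ of natural numbers,
\[
\ud(\cX)\ :=\ \limsup_{x\to\infty}\ \frac{\log x}{x}\,\#\{n\le x:n\in\cX\}.
\]
A statement holds \emph{outside an $\epsilon$-set} if the set $\cX$ of exceptions has $\ud(\cX)\le\epsilon$.
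\item The symbols $O$, $o$, $\ll$, $\asymp$ and $\sim$ have their usual meanings.
\end{itemize}

\section{Preparations}\label{prep}

We start with a standard bound for smooth numbers.

\begin{lem}\label{smooth}
For $x\ge y\ge2$, the number of $n\le x$ with $P^+(n)\le y$ is $\ll x\exp(-\log x/(2\log y))$.
\end{lem}

\begin{proof}
See \cite[Theorem III.5.1]{Te2}.
\end{proof}

By a lemma of Tenenbaum \cite[Lemma 2.2]{Te1}, a number $m$ is $t$-dense exactly when the ratios of its consecutive divisors are at most $t$. Thus a $t$-dense number $m$ has
\begin{equation}\label{windows}
\text{a divisor in $(z,tz]$ if $1\le z<m$,\quad and a divisor in $[z/t,z)$ if $1<z\le m$.}
\end{equation}
The following facts are due to Saias and Weingartner.

\begin{lem}\label{dense}
\begin{enumerate}
\item[(a)] For $x\ge1$ and $t\ge2$ we have $B(x,t,1)\ll x\log t/\log(xt)$. For $x,y\ge1$ and $t\ge2y$ we have
\[
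B(x,t,y)\ \ll\ 1+\frac{x\log t}{\log(xt)\log(2y)}.
\]
\item[(b)] There is an absolute constant $t_0$ such that, for fixed $y\ge1$ and $t\ge\max\{t_0,2y\}$, we have $B(x,t,y)\gg x/\log x$ as $x\to\infty$.
\item[(c)] For fixed $t\ge2$ there is $c_t>0$ with $B(x,t,1)\sim c_tx/\log x$. Moreover,
\[
\sum_{b\text{ is $t$-dense}}\ \frac1b\prod_{p\le tb}\Big(1-\frac1p\Big)\ =\ 1.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Parts (a) and (b) come from \cite{Sa1,Sa2}; for these forms see \cite[Lemmas 3 and 4]{PoWe} and the introduction of \cite{We1}. Part (c) is \cite[Corollary 1 and Lemma 6]{We1}.
\end{proof}

If $n$ is $t$-dense and $w\mid n$, then $n/w$ is $tw$-dense. Hence, for all $w\ge 1$ and $x\ge2$,
\begin{equation}\label{multiples}
\#\{n\le x: n\text{ is $t$-dense},\ w\mid n\}\ \ll\ \frac{x}{\log x}\cdot\frac{\log(tw)}{w}.
\end{equation}
The sum of $\log(tw)/w$ over all $w$ with $P^+(w)\le y$ converges. So, given $t$, $y$ and $\epsilon>0$, there is $Z$ such that
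\begin{equation}\label{bounded}
n_y\le Z\quad\text{for all $t$-dense $n$ outside an $\epsilon$-set.}
\end{equation}

Next we count dense numbers without small prime factors in residue classes.

\begin{lem}\label{roughap}
Fix $t,y\ge2$. There is $\gamma(t,y)\ge0$ with the following property. For every fixed $q$ with $P^+(q)\le y$ and every $r$ coprime to $q$, the number of $t$-dense $b\le x$ with $P^-(b)>y$ and $b\equiv r\pmod q$ is
\[
\Big(\frac{\gamma(t,y)}{\varphi(q)}+o(1)\Big)\frac{x}{\log x}.
\]
If $t\ge\max\{t_0,2y\}$, then $\gamma(t,y)>0$.
\end{lem}

\begin{proof}
If $t<y$, only $b=1$ is counted. Let $t\ge y$. When $P^+(d)\le y$, the number $dk$ is $t$-dense if and only if $k$ is $td$-dense. Therefore
\[
B(x,t,y)\ =\ \sum_{P^+(d)\le y}\mu(d)\,B(x/d,td,1),
\]
and the case $q=1$ follows from Lemma~\ref{dense}(b),(c).

It remains to show that $\sum_b\chi(b)=o(x/\log x)$ for each nonprincipal character $\chi$ modulo $q$, where $b$ runs over the numbers counted by $B(x,t,y)$. Put $L=\exp(\sqrt{\log x})$. By Lemma~\ref{smooth}, the $b$ with $P^+(b)\le L$ or $P^+(b)^2\mid b$ number $O(x/\log^2x)$. Write the others as $b=kp$ with $p=P^+(b)$. For a given $k$, the prime $p$ runs over all primes in a subinterval of $(L,x/k]$. By the prime number theorem for progressions, the sum of $\chi(p)$ over this interval is $O(x/(k\log^3x))$. Summing over $k\le x$ gives $O(x/\log^2x)$.
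\end{proof}

The next lemma is the greedy argument used by Stewart \cite{St} and Sierpi\'nski \cite{Si1} for practical numbers.

\begin{lem}\label{greedy}
Let $X$ be a finite set of positive real numbers, and let $\Delta>0$. Suppose that each $e\in X$ with $e>\Delta$ is at most the sum of the smaller elements of $X$. Then consecutive subset sums of $X$ differ by at most $\Delta$.
\end{lem}

\begin{proof}
Adjoin the elements in increasing order. When $e$ is adjoined, the set of subset sums becomes the union of the old set and its translate by $e$. The least element of the translate exceeds the largest old sum by at most $\Delta$.
\end{proof}

We recall the congruence restrictions from \cite{McZe}.

\begin{lem}\label{mod12}
If $n\in\cS$, then $\gcd(n+1,12)\le2$.
\end{lem}

\begin{proof}
Suppose $n\equiv-1\pmod k$ with $k\in\{3,4\}$. Then $n$ is not a square, and $d+n/d\equiv0\pmod k$ for every $d\mid n$. So $k$ divides the sum of every symmetric set, while $k\nmid2n$.
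\end{proof}

Finally, we show that the large prime factors of a dense number rarely carry $h(n)$ past a rational number with a given denominator. The argument is in the spirit of Erd\H{o}s's work on primitive abundant numbers \cite{Er}.

\begin{lem}\label{crossing}
Let $t\ge2$, let $N$ be a positive integer and let $\epsilon>0$. There is $Y$ such that, for all $t$-dense $n$ outside an $\epsilon$-set,
\begin{equation}\label{nocross}
\big(h(n_Y),\ h(n)+1/n\big]\ \text{ contains no multiple of }1/N.
\end{equation}
\end{lem}

\begin{proof}
Implied constants may depend on $t$ and $N$. Let $\cW$ be the set of $t$-dense $w>1$ such that
\[
h(w/P^+(w))\ <\ \rho\ \le\ h(w)+1/w
\]
for some multiple $\rho$ of $1/N$. We claim that $\cW$ has $O(X/\log^3X)$ elements in $(X/2,X]$.

If $v>1$ is $t$-dense, then $v/P^+(v)$ is $t$-dense and is at least $\sqrt{v/t}$. So for large $X$ we may write $w=w_0p_1\cdots p_9$, where $P^+(w_0)\le p_1\le\cdots\le p_9$ and $w_0\gg X^{1/512}$. Put $L=\exp(\sqrt{\log X})$. The $w$ with $p_1\le L$ number at most $X\sum 1/w_0$, summed over $w_0\gg X^{1/512}$ with $P^+(w_0)\le L$. This is $O(X/\log^3X)$ by Lemma~\ref{smooth} and partial summation. The $w$ divisible by the square of a prime greater than $L$ number $O(X/L)$.

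For the remaining $w$, put $w_i=w_0p_1\cdots p_i$. For $1\le i\le8$ we have
\[
\frac{h(w_{i-1})}{p_i}\ <\ \rho-h(w_{i-1})\ \le\ \frac{2^9h(w_{i-1})}{p_i}.
\]
The case $i=1$ gives $0<\rho-h(w_0)\ll(\log X)/L$, so $w_0$ determines $\rho$. Then $w_{i-1}$ confines $p_i$ to an interval $(z,2^9z]$. The primes above $L$ in such an interval have reciprocal sum $O(1/\log L)$. Since $p_9\le X/w_8$, the number of these $w$ is
\[
\ll\ \sum_{w_0\le X}\frac{X}{w_0(\log L)^8}\ \ll\ \frac{X}{\log^3X}.
\]
This proves the claim, and shows that $\sum_{w\in\cW}\log(tw)/w$ converges.

Now suppose that $n$ is $t$-dense, $P^+(n)>Y$, and \eqref{nocross} fails because of the multiple $\rho$. Starting from $n_Y$, multiply by the remaining prime factors of $n$ one at a time, in nondecreasing order. Let $w$ be the first product with $h(w)\ge\rho$, or $w=n$ if there is none. Then $w\in\cW$, $w>Y$ and $w\mid n$. The lemma follows from \eqref{multiples} on taking $Y$ large.
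\end{proof}

\section{Outline of the Proofs}\label{outline}

A symmetric set $S$ of divisors of $n$ has sum $2n$ exactly when
\begin{equation}\label{egypt}
\sum_{d\in S}\frac1d\ =\ 2.
\end{equation}
We first separate the terms of \eqref{egypt} according to their prime factors. Separating off the largest prime factor is the device used in \cite{PoSh} and \cite{McZe}, and it is applied recursively in \cite{CCEKLM}. For a symmetric set it gives an inequality at every prime factor.

\begin{defi}
The number $n$ is \emph{tight} if $h(n)-h(n_{<p})\ge 1/(2n_{<p})$ for every $p\mid n$.
\end{defi}

Every $n\in\cS$ is tight. Indeed, let $p\mid n$ and $m=n_{<p}$. One of $d$ and $n/d$ is divisible by $p$, so $S$ has an element that does not divide $m$. The terms of \eqref{egypt} with $d\mid m$ therefore add up to less than $2$. Their sum is a multiple of $1/m$, so the other terms add up to at least $1/m$.

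Practical numbers are also tight. By \cite{Si1,St} they are characterized by the condition $p\le\sigma(n_{<p})+1$ for all $p\mid n$, which gives $h(n)-h(m)\ge h(m)/p\ge1/(2m)$.

\begin{prop}\label{todense}
For every $\epsilon>0$ there is an integer $t\ge2$ such that all tight numbers outside an $\epsilon$-set are $t$-dense.
\end{prop}

This already shows that $\cS$ has $O(x/\log x)$ elements up to $x$. For the asymptotic formula we must decide which dense numbers lie in $\cS$. There is one more necessary condition.

\begin{defi}
Let $D$ be a positive integer. The number $n$ is \emph{$D$-admissible} if there is a set $T$ of divisors of $n$, all at most $D$, such that
\begin{equation}\label{adm}
0\ <\ 2-\sum_{d\in T}\frac1d\ \le\ \sum_{d\mid n,\ d>D}\frac1d.
\end{equation}
\end{defi}

Every $n\in\cS$ with $n>D^2$ is $D$-admissible: the set $S$ has an element greater than $D$, and we take $T=S\cap[1,D]$.

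\begin{rek}\label{local}
The second inequality in \eqref{adm} says that a certain multiple of $1/D!$, determined by $T$ and the divisors of $n$ up to $D$, is at most $h(n)$. Suppose that \eqref{nocross} holds with $N=D!$ and $Y\ge D$. Then $n$ is $D$-admissible if and only if $n_Y$ is. Also, adding $1/n$ to the right side of \eqref{adm} does not change the condition. Note that \eqref{nocross} remains true when $Y$ is increased.
\end{rek}

The main step is to show that these necessary conditions are almost always sufficient.

\begin{prop}\label{criterion}
Let $t\ge2$ and $D_0\ge 1$ be integers, and let $\epsilon>0$. There is an integer $D\ge D_0$ such that, for all $t$-dense $n$ outside an $\epsilon$-set,
\[
n\in\cS\quad\Longleftrightarrow\quad n\text{ is $D$-admissible and }\gcd(n+1,12)\le2.
\]
\end{prop}

A greedy choice of the pairs $\{d,n/d\}$ cannot prove this. Every pair has sum at least $2\sqrt n$, so there are no small terms with which to correct the final error. We create small terms by exchanging one collection of pairs for another with nearly the same sum. To do so we need many divisors at every scale, and these are supplied by primes that can be removed from $n$ without destroying its density.

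\begin{defi}
Fix $t\ge2$. A prime $\ell$ is \emph{usable} if $\gcd(\ell^2-1,p^2-1)$ divides $24$ for every prime $p\le t$. A usable prime $\ell$ is a \emph{spare prime} of $n$ if $\ell\,\|\,n$ and
\[
p\ \le\ n_{<p}/\ell^2\qquad\text{for every $p\mid n$ with $p>\ell$.}
\]
\end{defi}

The usable primes include those with $\ell\equiv3\pmod{16}$ and $\ell\equiv2$ modulo $9\prod_{5\le p\le t+1}p$. These conditions define a reduced residue class.

\begin{prop}\label{spare}
Let $t\ge2$, $u\ge 1$ and $\epsilon>0$. There is an integer $v>u$ such that every $t$-dense $n$ outside an $\epsilon$-set has a spare prime in $(u,v]$.
\end{prop}

\section{Proof of Proposition \ref{todense}}\label{sec:dense}

Let $t$ be large, and let $n\le x$ be tight but not $t$-dense. Let $p$ be the largest prime factor of $n$ with $p>2n_{<p}$. Then $p>t$. Put $m=n_{<p}$ and write
\[
n\ =\ mp_1\cdots p_r,\qquad p=p_1\le p_2\le\cdots\le p_r.
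\]
By the choice of $p$, if $w=mp_1\cdots p_k$ with $1\le k\le r$, then $n/w$ is $2w$-dense. Implied constants in this section are absolute. We consider two cases.

\begin{enumerate}
\item Suppose that $p_k\le pk^2$ for some $k$ with $\log p<k\le r$. Then $k>\log t$, $m<e^k$ and $p_k<k^2e^k$. Hence $w=mp_1\cdots p_k$ satisfies $\log(2w)\ll k^2$. By Lemma~\ref{dense}(a), each $w$ accounts for $O(k^2x/(w\log x))$ values of $n$. For a given $k$ we have $\sum1/m\ll k$ and
\[
\sum\frac1{p_1\cdots p_k}\ \le\ 3^{-k}\prod_{3<\ell<k^2e^k}\Big(1-\frac3\ell\Big)^{-1}\ \ll\ k^33^{-k}.
\]
The number of $n$ in this case is therefore
\begin{equation}\label{case1}
\ll\ \frac{x}{\log x}\sum_{k>\log t}k^63^{-k}.
\end{equation}

\item Otherwise $\sum_k1/p_k\le(2+\log p)/p$, and so
\[
\frac1{2m}\ \le\ h(n)-h(m)\ \ll\ \frac{h(m)\log p}{p}\ \ll\ \frac{\log(2m)\log p}{p}.
\]
Thus $p\ll m\log^2(2m)$. In particular $m\ge m_0(t)$, where $m_0(t)\to\infty$ with $t$. For a prime $\ell\mid m$, tightness gives
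\[
\frac1{2m_{<\ell}}\ \le\ h(n)-h(m)+h(m)\sum_{\ell'\mid m,\ \ell'\ge\ell}\frac1{\ell'}\ \ll\ \frac{\log^2m}{\ell}.
\]
For large $t$ it follows that $m<p\le m\log^3m$, and that $m$ lies in the set $\cM$ of integers $m\ge16$ that are $(\log m)^3$-dense. By Lemma~\ref{dense}(a), $\cM$ has $O(X\log\log X/\log X)$ elements up to $X$.

The number $n/(mp)$ is $2mp$-dense, and its prime factors exceed $p/2$. By Lemma~\ref{dense}(a), each pair $(m,p)$ with $mp\le x$ accounts for
\[
\ll\ 1+\frac{x}{mp\log x}
\]
values of $n$. The number of such pairs is
\[
\ll\ \sum_{m\le\sqrt x/\log^3x}m\log^3x\ +\sum_{\substack{\sqrt x/\log^3x<m\le\sqrt x\\ m\in\cM}}\frac{x}{m\log x}\ \ll\ \frac{x(\log\log x)^2}{\log^2x}.
\]
Summing the second term over $p$ by Mertens' theorem, we find that the number of $n$ in this case is
\begin{equation}\label{case2}
\ll\ \frac{x}{\log x}\Bigg(\sum_{\substack{m\in\cM\\ m\ge m_0(t)}}\frac{\log\log m}{m\log m}+o(1)\Bigg).
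\end{equation}
\end{enumerate}

The sums in \eqref{case1} and \eqref{case2} are tails of convergent series. Taking $t$ large proves the proposition. \qed

\section{Proof of Proposition \ref{spare}}\label{sec:spare}

We show that a typical dense number has a scale at which it has unusually many prime factors, and that the room so gained is rarely used up by later primes. Unless we say otherwise, implied constants in this section depend only on $t$.

\subsection{A probabilistic model}

We use Kubilius' model. Let $\nu_p$ be independent random variables with $\PP(\nu_p=k)=(1-1/p)p^{-k}$ for $k\ge0$. Put $\ba_y=\prod_{p\le y}p^{\nu_p}$, and define $\ba_{<p}$ similarly. If $y\ge 2$ and $P^+(a)\le y$, then
\begin{equation}\label{prob}
\PP(\ba_y=a)\ =\ \frac1a\prod_{p\le y}\Big(1-\frac1p\Big)\ \asymp\ \frac1{a\log y}.
\end{equation}
Let $H_y$ be the event that $p\le t\,\ba_{<p}$ for \emph{every} prime $p\le y$. We say that an integer satisfies an event if its sequence of prime exponents does. If $n$ is $t$-dense and $P^+(n)>y$, then $n$ satisfies $H_y$, as one sees by comparing $p$ with the least prime factor of $n$ that is at least $p$.

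The events $\ba_{tb}=b$, for $t$-dense $b$, are disjoint. By Lemma~\ref{dense}(c) their probabilities add up to $1$. If $\ba_{tb}=b$ and $H_y$ both hold, then the least prime above $tb$ exceeds $y$, so $2tb>y$. Hence Lemma~\ref{dense}(a) gives
\begin{equation}\label{alive}
\PP(H_y)\ \ll\ \sum_{\substack{b>y/(2t)\\ b\text{ is $t$-dense}}}\frac1{b\log(tb)}\ \ll\ \frac1{\log y}.
\end{equation}

The event $H_p$ depends only on the $\nu_\ell$ with $\ell<p$. Therefore
\[
M_y\ :=\ \sum_{p\le y}\mathbf 1_{H_p}\Big(\nu_p-\frac1{p-1}\Big)\log p
\]
is a martingale of mean zero, and by \eqref{alive},
\begin{equation}\label{var}
\EE M_y^2\ \ll\ \sum_{p\le y}\PP(H_p)\frac{\log^2p}{p}\ \ll\ \log y.
\end{equation}
Mertens' theorem gives
\begin{equation}\label{mart}
M_y\ =\ \log\ba_y-\log y+O(1)\qquad\text{on }H_y.
\end{equation}
In general, let $p\le y$ be the largest prime for which $H_p$ holds; note that $H_2$ always holds. Then $M_y=M_p$ and $\ba_p\ge p/t$. So there is $C=C(t)$ such that $M_y+C\ge0$ always.

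\subsection{Finding a favourable scale}

Let $A\ge4$ be an integer, let $y_0\ge\max\{u,t\}$ be large in terms of $A$ and $t$, and put $y_j=y_0^{4^j}$. For $j\ge1$, let $F_j$ be the event that $\nu_p\ge1$ for at least $4A$ primes in $(y_j^{1/4},y_j^{1/2}]$ and for at least one usable prime in $(y_j^{1/2},y_j]$. These events are independent. By Mertens' theorem for progressions, $\PP(F_j)\ge\kappa$ for some $\kappa=\kappa(A,t)>0$.

Let $J\ge 1$ and $z=y_J$. Let $E$ be the event that $H_z$ holds but none of $F_1,\dots,F_J$ does. The events $H_z$ and $F_j$ are increasing in the $\nu_p$. Harris' inequality \cite{Har,EPW} states that an increasing event and a decreasing event in independent variables are nonpositively correlated. Thus
\[
\PP(E)\ \ll\ (1-\kappa)^J/\log z.
\]
By \eqref{var}, \eqref{mart} and the Cauchy--Schwarz inequality,
\begin{equation}\label{weight}
\EE\big(\mathbf 1_E\log(4t\ba_z)\big)\ \ll\ (1-\kappa)^{J/2}.
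\end{equation}
If $P^+(a)\le z$ and $a$ satisfies $H_z$, then $4ta\ge2z$. So the number of $t$-dense $n\le x$ with $n_z=a$ is at most
\[
B(x/a,4ta,z)\ \ll\ 1+\frac{x}{\log x}\cdot\frac{\log(4ta)}{a\log z}.
\]
Only $o(x/\log x)$ integers $a\le x$ have $P^+(a)\le z$. Hence, by \eqref{prob} and \eqref{weight},
\begin{equation}\label{nofav}
\ud\big(\{n\text{ $t$-dense}: n\text{ satisfies none of }F_1,\dots,F_J\}\big)\ \ll\ (1-\kappa)^{J/2}.
\end{equation}

Let $\cF_j$ be the set of $a$ with $P^+(a)\le y_j$ that satisfy $H_{y_j}$ and $F_j$ but none of $F_1,\dots,F_{j-1}$. If $\ba_{y_j}\in\cF_j$, then $\ba_{y_j}\ge y_j^A$, and \eqref{mart} gives $M_{y_j}\ge\frac12A\log y_j$. Apply optional stopping to the nonnegative martingale $M_{y_j}+C$, stopped at the first $j\le J$ for which $F_j$ holds. This gives
\[
\sum_{j\le J}\tfrac12A\log y_j\cdot\PP(\ba_{y_j}\in\cF_j)\ \le\ C.
\]
By \eqref{prob},
\begin{equation}\label{stop}
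\sum_{j\le J}\ \sum_{a\in\cF_j}\frac1a\ \ll\ \frac1A.
\end{equation}

\subsection{The later prime factors}

Fix $j\le J$ and $a\in\cF_j$, and put $y=y_j$. We count the $t$-dense $n\le x$ such that $n_y=a$ and
\begin{equation}\label{bad}
p\ >\ n_{<p}/y^2\quad\text{for some $p\mid n$ with $p>y$.}
\end{equation}
Write $n_{<p}=ab$. Then $b$ is $ta$-dense, $P^-(b)>y$, and $ab/y^2<p\le tab$. Since $a\ge y^4$, we have $\log p\asymp\log(ab)$. For a given $b$, the possible $p$ have reciprocal sum $O(\log y/\log(ab))$.

The number $n/(abp)$ is $tabp$-dense, and its prime factors exceed $p/2$. So each pair $(b,p)$ accounts for $O(1+x/(abp\log x))$ values of $n$. Both $b$ and $p$ are $O_a(\sqrt x)$, so there are $O_a(x/\log^2x)$ pairs. By Lemma~\ref{dense}(a) and partial summation,
\[
\sum_b\frac1{b\log(ab)}\ \ll\ \frac1{\log a}+\frac{\log a}{\log y}\int_y^\infty\frac{dX}{X\log^2(aX)}\ \ll\ \frac1{\log y}.
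\]
It follows that the set of $n$ being counted has $\ud\ll1/a$.

By \eqref{bounded} we may restrict attention to finitely many $a$, at an arbitrarily small cost. Hence \eqref{nofav} and \eqref{stop} show the following. Outside a set with
\[
\ud\ \ll\ 1/A+(1-\kappa)^{J/2},
\]
every $t$-dense $n$ satisfies some $F_j$ with $j\le J$ for which \eqref{bad} fails with $y=y_j$. By \eqref{multiples}, the $t$-dense numbers divisible by the square of a prime above $y_0$ form a set with $\ud\ll1/y_0$. We discard these too.

For any remaining $n$, let $\ell\in(y^{1/2},y]$ be a usable prime factor. Then $\ell\,\|\,n$. Let $p>\ell$ divide $n$. If $p\le y$, then $n_{<p}\ge y^4\ge p\ell^2$. If $p>y$, then $n_{<p}\ge py^2\ge p\ell^2$, because \eqref{bad} fails. Thus $\ell$ is a spare prime of $n$ in $(u,z]$. Choosing $A$, then $y_0$, and then $J$ sufficiently large completes the proof. \qed

\section{Proof of Proposition \ref{criterion}}\label{sec:crit}

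It is convenient to work with sequences along which the small prime factors stabilize.

\begin{defi}
Let $t\ge2$ be an integer. A sequence of integers $m\to\infty$ is \emph{$t$-supple} if the exponent of each prime in $m$ is eventually constant, and there is an infinite set $\cL$ of primes with the following property. If $\Lambda$ is a product of finitely many distinct primes of $\cL$, possibly none, then for all large $m$ each of these primes divides $m$ exactly once, and $m/\Lambda$ is $t$-dense.
\end{defi}

For fixed $\Lambda$, the sequence $m/\Lambda$ is again $t$-supple. For fixed $y$, if $a$ is the eventual value of $m_y$, then $m/a$ is $ta$-supple. In both cases we delete finitely many primes from $\cL$.

\subsection{Intervals of subset sums}

We first find runs of consecutive integers among the sums of large divisors, with no symmetry imposed. We use the characteristic function of a random subset sum, as in Hal\'asz's method \cite{Hal}.

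\begin{lem}\label{interval}
Let $m$ run through a $t$-supple sequence, and let $U$ and $L$ be positive integers. There is a finite set $\cI$ of integers greater than $U$, each dividing all large $m$, whose subset sums include $L$ consecutive integers.
\end{lem}

\begin{proof}
Choose primes $U<\ell_1<\cdots<\ell_t$ in $\cL$, and put $\Delta=\ell_t$. Choose $\delta>0$ and $K\ge2$ such that
\[
\eta\ :=\ \max\big\{2\pi\delta,\ 2\cos^{K-1}(\pi/(2t))\big\}\ <\ \frac1{2L\sqrt\Delta}.
\]
Then choose primes $\ell_t<q_1<\cdots<q_K$ in $\cL$. Let $\cE$ be the set of positive integers that divide $m/(\ell_1\cdots\ell_tq_1\cdots q_K)$ for all large $m$. This set is infinite and contains $1$, and the ratios of its consecutive elements are at most $t$. Put
\[
\cG=\{q_id: i\le K,\ d\in\cE,\ d\le q_K/\delta\},\qquad
\cA=\{\ell_id: i\le t,\ d\in\cE,\ \ell_id\le V\},
\]
where $V$ is so large that $R:=\Sigma(\cA)\ge\Sigma(\cG)$. The products listed are distinct. We show that $\cI=\cA\cup\cG$ has the required property.

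If $e\in\cA$ and $e>\Delta$, then $\cA$ has at least $t$ elements in $[e/t,e)$, one for each $\ell_i$. By Lemma~\ref{greedy}, the set $X$ of subset sums of $\cA$ has $|X|\ge R/\Delta$.

Let $\mu$ be the distribution of the sum of a uniformly random subset of $\cG$. Then $|\widehat\mu(\theta)|=\prod_{e\in\cG}|\cos(\pi e\theta)|$. We claim that
\begin{equation}\label{fourier}
|\widehat\mu(\theta)|\,|1-\exp(2\pi i\theta)|\ \le\ \eta\qquad\text{for all real }\theta.
\end{equation}
This is clear if $\|\theta\|\le\delta$, so suppose that $\|\theta\|>\delta$. For $i\ne j$ we can write $1=kq_i-k'q_j$ with $0\le k,k'\le q_K$. Hence $\|q_i\theta\|\le\delta/(2q_K)$ for at most one $i$. For each other $i$, let $d$ be the largest element of $\cE$ with $d\|q_i\theta\|\le1/2$. Then $d\le q_K/\delta$ and $\|q_id\theta\|>1/(2t)$. So at least $K-1$ factors of $|\widehat\mu(\theta)|$ are at most $\cos(\pi/(2t))$, which proves \eqref{fourier}.

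Let $f=\mathbf 1_X*\mu$. This function is nonnegative, has sum $|X|$, and is supported on the subset sums of $\cI$, which lie in $[0,2R]$. By the Cauchy--Schwarz inequality, Parseval's identity and \eqref{fourier},
\[
\sum_{k\in\Z}|f(k+1)-f(k)|\ \le\ \sqrt{2R+2}\cdot\eta\sqrt{|X|}\ \le\ 2\eta\sqrt\Delta\,|X|\ <\ \frac{|X|}{L}.
\]
If $f$ had a zero in every block of $L$ consecutive integers, we would have $f(k)\le\sum_{0\le j<L}|f(k+j+1)-f(k+j)|$ for every $k$. Summing over $k$ would give $|X|<|X|$.
\end{proof}

\subsection{Constructing a symmetric set}

\begin{lem}\label{construct}
Let $n$ run through a $t$-supple sequence, and let $D$ be a positive integer. Suppose that
\begin{enumerate}
\item[(i)] $\cL$ contains $t$ usable primes that are at most $D$;
\item[(ii)] for every $N$ there is $Y$ such that \eqref{nocross} holds for all large $n$;
\item[(iii)] every $n$ is $D$-admissible and has $\gcd(n+1,12)\le2$.
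\end{enumerate}
Then all large $n$ are strongly pseudoperfect.
\end{lem}

\begin{proof}
Throughout, $n$ is large in terms of the constants chosen. It is not a square. By (ii) we have $h(n)-h(n_Y)<1/N$, and $n_Y$ is eventually constant. Thus
\begin{equation}\label{tail}
\lim_{U\to\infty}\ \limsup_{n}\sum_{d\mid n,\ d>U}\frac1d\ =\ 0.
\end{equation}
By Remark~\ref{local} we may fix $Y\ge D$ and a set $T$ of divisors of $n_Y$, all at most $D$, such that
\begin{equation}\label{rho}
0\ <\ \rho:=2-\sum_{d\in T}\frac1d\ \le\sum_{d\mid n_Y,\ d>D}\frac1d.
\end{equation}

\medskip
\emph{Step 1: an exchange.} By Lemma~\ref{interval} with $L=2$ and by \eqref{tail}, there are fixed sets $X_0$ and $X'$ of divisors of $n$, each with reciprocal sum less than $1$, such that $\Sigma(X_0)=\Sigma(X')+1$. Put $X_1=X'\cup\{1\}$. Then $X_0$ and $X_1$ have the same sum, but $X_1$ has the larger reciprocal sum.

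Fix $y'\ge Y$ so that $r=n_{y'}$ is divisible by every element of $X_0\cup X_1$. Then fix $y>y'$ so that $a=n_y$ has the form $a=rr'$ with $r'>1$. The number
\[
g\ :=\ \sum_{d\in X_1}\frac rd-\sum_{d\in X_0}\frac rd
\]
is a positive integer. For $i,j\in\{0,1\}$, define a set of divisors of $a$ by the disjoint union
\[
X_{ij}\ :=\ \{r/d:d\in X_i\}\cup\{r'd:d\in X_j\}.
\]
The map $d\mapsto a/d$ takes $X_{ij}$ to $X_{ji}$. Moreover, $\Sigma(X_{ij})=u+ig$, where $u=\Sigma(X_{00})$. In particular this sum does not depend on $j$.

Write $n=ab$. Let $\cE$ be any symmetric set of divisors of $b$, and let $\chi$ be the indicator function of an \emph{arbitrary} subset $\cE'\subseteq\cE$. Then
\begin{equation}\label{lift}
\bigcup_{e\in\cE}e\,X_{\chi(e),\chi(b/e)}
\end{equation}
is a symmetric set of divisors of $n$, and its sum is $u\Sigma(\cE)+g\Sigma(\cE')$.

\medskip
\emph{Step 2: a long progression.} The sequence $b$ is $s$-supple, where $s=ta$. Put $K=(t+1)ta^2$. Choose distinct primes $\lambda_1,\dots,\lambda_K>y$ in $\cL$, and let $\Lambda$ be their product. By \eqref{tail} we may fix an integer $U\ge\max\{a,D,\Lambda,2/\rho\}$ such that
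\begin{equation}\label{smalltail}
\sum_{d\mid n,\ d>U}\frac1d\ \le\ \frac\rho2.
\end{equation}
Let
\[
\cA\ :=\ \{\lambda_id: i\le K,\ d\mid b/\Lambda\}\cap(U,\,b/U).
\]
By \eqref{windows}, $\cA$ has at least $K$ elements in $[z/s,z)$ whenever $sU<z\le b/U$. Since $K\ge s$, Lemma~\ref{greedy} shows that consecutive subset sums of $\cA$ differ by at most $sU$. Taking $z=b/U$ gives
\begin{equation}\label{long}
R\ :=\ \Sigma(\cA)\ \ge\ \frac{Kb}{sU}\ =\ \frac{(t+1)n}{U}.
\end{equation}

Apply Lemma~\ref{interval} to the sequence $b/\Lambda$ with $L=sU$. We obtain a fixed set $\cI$ of divisors of $b/\Lambda$ greater than $U$, which is disjoint from $\cA$. The subset sums of $\cI\cup\cA$ then include every integer in $[k_0,k_0+R]$, for some integer $k_0$.

Next fix distinct primes $p_1,\dots,p_g$ in $\cL$, larger than $y$, $4gU$ and all elements of $\cI$. Let $\cE$ be the set of divisors of $b$ in $(U,b/U)$ other than the $p_j$ and the $b/p_j$. It is symmetric. It contains $\cI\cup\cA$, because each element of $\cA$ is divisible by exactly one $\lambda_i$, while $p_j$ is divisible by none and $b/p_j$ by all of them. Put $W=u\Sigma(\cE)+gk_0$. By \eqref{lift}, each of the numbers
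\begin{equation}\label{prog}
W+gk\qquad(k=0,1,\dots,R)
\end{equation}
is the sum of a symmetric subset of $\{de:d\mid a,\ e\in\cE\}$. These divisors lie in $(U,n/U)$, so $0\le W\le\rho n/2$ by \eqref{smalltail}.

\medskip
\emph{Step 3: the residue modulo $g$.} Let $G=1$ if $n$ is even, and $G=2$ if $n$ is odd. By (iii), $G=\gcd(n+1,24)$. Since $n$ is not a square, $G$ divides the sum of every symmetric set. For $j\le g$, let $G_j$ be the greatest common divisor of the numbers
\begin{equation}\label{pairs}
p_jd+\frac{n}{p_jd}\qquad(d\mid a).
\end{equation}
We claim that $G_j=G$. Certainly $G\mid G_j$. As $p_j\,\|\,n$, the term with $d=1$ is coprime to $n$, and hence so is $G_j$. We have $(p_jd)^2\equiv-n\pmod{G_j}$, so $d^2\equiv1\pmod{G_j}$ for all $d\mid a$. Now $a$ is divisible by $P^-(n)\le t$ and, by (i), by a usable prime. Therefore $G_j\mid24$. Every unit modulo a divisor of $24$ has square $1$, so $n\equiv-1\pmod{G_j}$. This proves the claim.

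Let $C_j\subseteq\Z/g\Z$ consist of $0$ and the residues of the numbers \eqref{pairs}. Each $C_j$ generates the subgroup $H$ generated by $G$. Adding $C_j$ to a nonempty proper subset of $H$ strictly enlarges it. Hence $C_1+\cdots+C_g=H$. Thus every multiple of $G$ is congruent modulo $g$ to a sum $E'$ of numbers \eqref{pairs}, at most one for each $j$. Any such sum satisfies
\begin{equation}\label{Eprime}
0\ \le\ E'\ \le\ \sum_{j\le g}\Big(p_ja+\frac n{p_j}\Big)\ \le\ \frac n{2U}.
\end{equation}
The divisors used here lie in $(U,n/U)$ and differ from those used in Step~2.

\medskip
\emph{Step 4: the small divisors.} By (i) and \eqref{windows}, $n$ has at least $t$ divisors in $(d,td]$ whenever $D<d\le U/t$. So Lemma~\ref{greedy}, with $\Delta=t/U$, applies to the reciprocals of the divisors of $n$ in $(D,U]$. By \eqref{rho} and $U\ge a$, these reciprocals add up to at least $\rho$. The number
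\[
\xi\ :=\ \rho-\frac Wn-\frac1U
\]
lies in $[0,\rho]$. Hence there is a set $T'$ of divisors of $n$ in $(D,U]$ whose reciprocal sum lies in $[\xi-t/U,\xi]$. Put
\[
E\ :=\ 2n-W-\sum_{d\in T\cup T'}\Big(d+\frac nd\Big).
\]
Then $G\mid E$, and
\[
\frac nU-U^2\ \le\ E\ \le\ \frac{(t+1)n}{U}.
\]
Choose $E'\equiv E\pmod g$ as in Step~3. By \eqref{long} and \eqref{Eprime}, we have $E-E'=gk$ with $0\le k\le R$.

Now take the pairs $\{d,n/d\}$ with $d\in T\cup T'$, the pairs that make up $E'$, and the set with sum $W+gk$ from \eqref{prog}. The pairs of the first kind lie outside $(U,n/U)$. So we have three disjoint symmetric sets of divisors of $n$, and their total is $2n$.
\end{proof}

\subsection{Completion of the proof}

The implication from left to right holds for all $n>D^2$, by Lemma~\ref{mod12} and the observation after \eqref{adm}. We prove the converse.

Put $v_0=D_0$. By Proposition~\ref{spare}, \eqref{bounded} and Lemma~\ref{crossing}, we can choose $v_k$, $Z_k$ and $Y_k$ for $k=1,2,\dots$ so that the following hold for all $t$-dense $n$ outside a set $\cX_k$ with $\ud(\cX_k)<2^{-k}\epsilon$:
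\begin{itemize}
\item $n$ has a spare prime $\ell_k(n)$ in $(v_{k-1}^2,v_k]$;
\item $n_k\le Z_k$;
\item \eqref{nocross} holds with $N=k$ and $Y=Y_k$.
\end{itemize}
Choose $x_k\ge2$ so that $\cX_k$ has at most $2^{-k}\epsilon x/\log x$ elements up to $x$ whenever $x\ge x_k$. Then $\cX=\bigcup_k\big(\cX_k\cap(x_k,\infty)\big)$ has $\ud(\cX)\le\epsilon$. Put $D=v_t$.

Suppose that infinitely many $t$-dense $n\notin\cX$ are $D$-admissible, have $\gcd(n+1,12)\le2$, and are not in $\cS$. For each $k$, all large such $n$ satisfy the three conditions above. By a diagonal argument there is a sequence of them along which every prime exponent and every $\ell_k(n)$ is eventually constant. Let $\cL=\{\ell_1,\ell_2,\dots\}$ be the set of eventual values of the $\ell_k(n)$.

This sequence is $t$-supple. To see this, let $\Lambda$ be a product of distinct primes of $\cL$, and let $p\mid n/\Lambda$. If no prime factor of $\Lambda$ is less than $p$, then $p\le t\,n_{<p}=t\,(n/\Lambda)_{<p}$. Otherwise let $\ell_k$ be the largest such factor. Since $\ell_{i}>\ell_{i-1}^2$ for all $i\ge 2$, we have $\Lambda_{<p}\le\ell_k^2$. As $\ell_k$ is spare,
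\[
p\ \le\ n_{<p}/\ell_k^2\ \le\ (n/\Lambda)_{<p}.
\]

The sequence satisfies (i)--(iii) of Lemma~\ref{construct}, so its large terms lie in $\cS$. This is a contradiction. Hence there are only finitely many such $n$, and adding them to $\cX$ completes the proof. \qed

\section{Proof of Theorems \ref{main}, \ref{ap} and \ref{practical}}\label{sec:thms}

Theorem~\ref{main} is the case $q=1$ of Theorem~\ref{ap}.

\subsection{Existence of $c(q,r)$}

Let $\epsilon>0$. Take $t$ from Proposition~\ref{todense} and $D$ from Proposition~\ref{criterion}. Take $Y\ge\max\{D,12q\}$ from Lemma~\ref{crossing} with $N=D!$, and $Z$ from \eqref{bounded} with $y=Y$. Let $\cS_\epsilon$ be the set of $t$-dense $n$ such that
\[
n_Y\le Z,\qquad n_Y\text{ is $D$-admissible},\qquad \gcd(n+1,12)\le2.
\]
By these choices and Remark~\ref{local}, the symmetric difference of $\cS$ and $\cS_\epsilon$ has $\ud\le4\epsilon$.

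Write $n=ab$ with $a=n_Y$. Then $n$ is $t$-dense if and only if $a$ is $t$-dense and $b$ is $ta$-dense. Only finitely many $a$ occur in $\cS_\epsilon$. For each of them, the conditions $\gcd(n+1,12)\le2$ and $n\equiv r\pmod q$ confine $b$ to a set of reduced classes modulo $12q$. By Lemma~\ref{roughap}, the number of $n\le x$ in $\cS_\epsilon$ with $n\equiv r\pmod q$ is $(c_\epsilon+o(1))x/\log x$ for some $c_\epsilon\ge0$. Therefore the upper and lower limits of
\[
\frac{\log x}{x}\,\#\{n\le x:n\in\cS,\ n\equiv r\pmod q\}
\]
are finite and differ by at most $8\epsilon$. Since $\epsilon$ is arbitrary, the limit exists.

\subsection{Positivity of $c(q,r)$}

The excluded classes are covered by Lemma~\ref{mod12}. Suppose that $r\bmod q$ is contained neither in $2\bmod3$ nor in $3\bmod4$. By the Chinese remainder theorem we may pass to a subclass and assume that $12\mid q$ and $\gcd(r+1,12)\le2$.

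Choose a prime $t>q$. Let $\ell_1<\cdots<\ell_t$ be the first $t$ primes after $t$, and put $D_0=\ell_t$. Choose $y$ with $\sum_{D_0<p\le y}1/p\ge2$, and then $k$ with $t^k\ge\max\{t_0,2y\}$. Put
\[
a\ :=\ \gcd(r,q)\cdot t^k\prod_{t<p\le y}p.
\]
Since $\gcd(a,q)=\gcd(r,q)$, there is a reduced class $r'\bmod q$ with $ar'\equiv r\pmod q$. Let $\cF$ be the set of $n=ab$ such that $b$ is $t^k$-dense, $P^-(b)>y$ and $b\equiv r'\pmod q$. By Lemma~\ref{roughap}, the counting function of $\cF$ is asymptotic to $c'x/\log x$ for some $c'>0$. Both $n$ and $t^kb$ are $t$-dense.

We claim that for each fixed $D\ge D_0$, all large $n\in\cF$ are $D$-admissible. For $D=D_0$ we take $T=\emptyset$. Now go through the divisors $d\in(D_0,D]$ of $n$ in increasing order, and put $d$ in $T$ exactly when this keeps $\rho=2-\sum_{e\in T}1/e$ positive. After $d$ has been considered,
\[
0\ <\ \rho\ \le\sum_{e\mid n,\ e>d}\frac1e.
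\]
If $d$ was put in $T$, this follows from the previous stage. If not, then $\rho\le1/d$. In that case \eqref{windows}, applied to $t^kb$, gives $t$ distinct divisors of $n$ in $(d,td]$, one of the form $\ell_ie$ with $e\mid t^kb$ for each $i$. Their reciprocals add up to at least $1/d$. This proves the claim.

By Proposition~\ref{criterion}, for every $\epsilon>0$ all members of $\cF$ outside an $\epsilon$-set lie in $\cS$. Hence $c(q,r)\ge c'>0$. This proves Theorem~\ref{ap}, and with it Theorem~\ref{main}. \qed

\subsection{Practical numbers}

Let $\epsilon>0$, and choose $t$, $D$ and $Y$ as in Section 7.1. Practical numbers are tight. So outside a $3\epsilon$-set, a practical number $n$ is $t$-dense, satisfies \eqref{nocross} with $N=D!$, and obeys the criterion of Proposition~\ref{criterion}.

Let $n>1$ be such a number. Then $n$ is even. Since $n-1$ is a sum of proper divisors, $\sigma(n)\ge2n-1$. By \cite{Si1,St}, every positive integer up to $\sigma(n)$ is a sum of distinct divisors of $n$. Thus there is a set $S$ of divisors of $n$ with
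\[
\sum_{d\in S}\frac1d\ =\ 2-\frac1n.
\]
The set $T=S\cap[1,D]$ satisfies \eqref{adm} with $1/n$ added to the right side. By Remark~\ref{local}, $n$ is $D$-admissible. If also $n\not\equiv2\pmod3$, then $\gcd(n+1,12)=1$, and so $n\in\cS$. As $\epsilon$ is arbitrary, the first assertion of Theorem~\ref{practical} follows.

If $m>1$ is practical, then so is $3m$. Hence the multiples of $3$ form a proportion at least $1/3+o(1)$ of the practical numbers up to $x$. The character sum argument in Lemma~\ref{roughap} applies equally to practical numbers $kp$ with $p>P^+(k)$, since $p$ again runs over all primes in an interval, now with $p\le\sigma(k)+1$. So the other practical numbers are asymptotically evenly divided between $1\bmod3$ and $2\bmod3$. It follows that $c\ge\frac23c_P>0.89$. \qed

\end{document}
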